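# Rational curves and rigid bundles on elliptic surfaces of Kodaira dimension one

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $S$ be a smooth complex projective surface with $b_1(S)=0$. If $S$ has Kodaira dimension at most zero, it contains infinitely many rational curves; the essential case, that of K3 surfaces, was completed in [6]. If $S$ is of general type, Lang conjectured that it contains only finitely many. This paper concerns the remaining case, where $S$ is a properly elliptic surface over $\mathbb P^1$, and the question is whether $S$ has a rational multisection.

Sufficiently many multiple fibers rule out such a curve by the Riemann–Hurwitz formula (compare [7]), but this argument never applies when $S$ is simply connected. Ulmer [15] proved that a very general elliptic surface with a section and with $p_g\ge2$ has no other rational multisection. His theorem says nothing about $p_g\le 1$ or about multiple fibers. Since it discards countably many subvarieties of the moduli space, it also gives no surface over a number field. As far as I know, no simply connected properly elliptic surface with finitely many rational curves was known over a number field, and none with $p_g=0$ was known over $\mathbb C$. (For recent work on very general Dolgachev surfaces, see [13].)

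We show that *every surface of Kodaira dimension one with $b_1=0$ is deformation equivalent to a surface over $\overline{\mathbb Q}$ which contains only finitely many rational curves.* When $p_g>0$, the genera of all multisections can be made as large as we please. For Dolgachev surfaces the examples are explicit. Start with $y^2=x^3+x+t^6$ and make logarithmic transforms of coprime orders $p,q\ge 2$ at $t=0$ and $t=\ell$, where $\ell$ is an odd prime not dividing $pq$. Then every multisection has genus at least $(p-1)(q-1)/2$, and the surface contains exactly twelve rational curves. Unless $\{p,q\}=\{2,3\}$, there are therefore no rational or elliptic multisections of the kind used in [3] to prove density of rational points. Our surfaces have no section, and we do not settle the corresponding problem for Jacobian fibrations over $\overline{\mathbb Q}$.

In Section 1 we bound the genus of a multisection by reducing the generic fiber at a Gauss valuation. The reduction can have more multiple fibers than $S$ itself. Degeneration is a familiar way to obstruct multisections [12], and reduction modulo a prime is a familiar substitute for a very general parameter (see, for example, [14]). In Section 2 we show that two multiple fibers which collide produce a third. Section 3 obtains further multiple fibers from clusters of twelve nodal fibers and contains the main theorem. In Section 4 we apply these results to the multisections of the surfaces $J^d(S)$ which are attached to vector bundles on $S$, as in Friedman [10]. This determines the fiber slopes of all rigid and all exceptional bundles on our Dolgachev surfaces, an analogue of the list of exceptional slopes on $\mathbb P^2$ in [9].

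## 1. Reduction of multisections.

Throughout, an elliptic surface is a relatively minimal genus one fibration $\pi\colon S\to\mathbb P^1$, where $S$ is a smooth complex projective surface with $\chi=\chi(\mathcal O_S)>0$. We call $S$ *nodal* if its multiple fibers have smooth reduction and its other singular fibers are irreducible with one node. There are then $12\chi$ nodal fibers. A *multisection* is an irreducible curve which dominates $\mathbb P^1$. Its degree is its degree over $\mathbb P^1$, and its genus is the genus of its normalization.

Put $K=\mathbb C(t)$. The generic fiber of $S$ is a torsor under an elliptic curve $E/K$, with class $\xi\in H^1(K,E)$. This class is torsion, and it vanishes over the function field of any multisection. We write $J^d(S)$ for the elliptic surface with class $d\xi$. Its generic fiber is $\operatorname{Pic}^d$ of the generic fiber of $S$, and $J=J^0(S)$ is the Jacobian surface.

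We fix roots of unity in order to suppress Tate twists. We shall use the following facts from Ogg–Shafarevich theory ([8], Chapter 5; [11], Chapter I). Here $K_s$ is the completion of $K$ at $s\in\mathbb P^1$.

(a) The multiplicity of the fiber over $s$ is the order of $\xi$ in $H^1(K_s,E)$. Apart from multiplicities, $S$ and $J$ have the same fiber types, and $\chi(\mathcal O_S)=\chi(\mathcal O_J)$.

(b) If the fiber $J_s$ is smooth, then $H^1(K_s,E[n])\to H^1(K_s,E)[n]$ is an isomorphism, and the residue map identifies both groups with $J_s[n]$.

(c) The map $H^1(K,E)\to\bigoplus_sH^1(K_s,E)$ is surjective.

A torsor under $E[n]$ is a finite étale cover of an open subset of $\mathbb P^1$. Hence $S$ is defined over $\overline{\mathbb Q}$ as soon as $J$ and the positions of the multiple fibers are.

Now let $|\cdot|$ be a nontrivial non-archimedean absolute value on $\mathbb C$. Let $k$ be the completion, which is algebraically closed, and let $\tilde k$ be its residue field. Given a coordinate $u$ on $\mathbb P^1$, let $\mathcal K$ be the completion of $k(u)$ for the Gauss norm $|\sum a_iu^i|=\max|a_i|$. Its residue field is $\tilde k(u)$.

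Suppose that $E$ has good reduction over $\mathcal K$, and that the reduction is obtained by base change from an elliptic curve $E_0/\tilde k$. If $n$ is invertible in $\tilde k$, inflation gives an inclusion
$$\tilde k(u)^*\otimes E_0[n]=H^1(\tilde k(u),E_0[n])\subseteq H^1(\mathcal K,E[n]).$$

**Definition 1.1.** In this situation, a class $c\in H^1(K,E[n])$ has *constant reduction of type $(n_1,\dots,n_N)$* if its image in $H^1(\mathcal K,E[n])$ is an element $\tilde c$ of the above subgroup, and $\tilde c$ has nonzero residue at exactly $N$ points $x_1,\dots,x_N$ of $\mathbb P^1_{\tilde k}$, the residue at $x_i$ having order $n_i$. We then put
$$\theta=-2+\sum_{i=1}^N\Big(1-\frac1{n_i}\Big).$$

The next lemma is standard. Part (i) follows from the genus formula for a semistable model ([2], Section 4). Part (ii) holds because the value group is divisible and there is no defect in residue characteristic zero.

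**Lemma 1.2.** *Let $C\to\mathbb P^1_k$ be a cover of degree $d$, with $C$ smooth, projective and connected. Let $\tilde C_1,\dots,\tilde C_h$ be the smooth projective curves over $\tilde k$ whose function fields are the residue fields of the extensions of the Gauss norm to $k(C)$. Let $d_j$ be the degree of $\tilde C_j\to\mathbb P^1_{\tilde k}$. Then:*

(i) $\sum_jg(\tilde C_j)\le g(C)$;

(ii) *if $\operatorname{char}\tilde k=0$, then $\sum_jd_j=d$.* ∎

**Proposition 1.3.** *Suppose that some multiple of $\xi$ is the image of a class $c\in H^1(K,E[n])$ with constant reduction of type $(n_1,\dots,n_N)$, and that $\theta\ge0$. Then a multisection of $S$ of genus $g$ and degree $d$ satisfies*
$$2g-2\ge\theta\cdot\operatorname{lcm}(n_1,\dots,n_N).$$
*If $\operatorname{char}\tilde k=0$, then $2g-2\ge\theta d$.*

*Proof.* Let $C$ be the normalization of the multisection. Since $\xi$ vanishes over $\mathbb C(C)$, the restriction of $c$ to $\mathbb C(C)$ is the Kummer class $\delta(P)$ of a point $P\in E(\mathbb C(C))$.

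Extend scalars to $k$, and consider the $j$th extension of the Gauss norm. Since $E$ has good reduction, $P$ reduces to a point of $E_0(\tilde k(\tilde C_j))$, that is, to a morphism $\tilde P\colon\tilde C_j\to E_0$. The scheme $[n]^{-1}(P)$ is finite étale over the valuation ring. Hence the restriction of $\tilde c$ to $\tilde k(\tilde C_j)$ is $\delta(\tilde P)$. This is the class of the pullback by $\tilde P$ of the étale cover $[n]\colon E_0\to E_0$, so it is unramified at every point of the complete curve $\tilde C_j$.

On the other hand, let $y\in\tilde C_j$ lie over $x_i$, with ramification index $e_y$. The residue of $\tilde c$ at $y$ is $e_y$ times its residue at $x_i$. Thus $n_i$ divides $e_y$.

Factor $\tilde C_j\to\mathbb P^1$ as a purely inseparable map followed by a separable map of degree $d_j'$. The first map preserves the genus, and its degree is prime to $n$. So all ramification indices of the separable map over $x_i$ are divisible by $n_i$. It follows that $d'_j$ is divisible by every $n_i$, and that there are at most $d_j'/n_i$ points over $x_i$. Wild ramification can only increase the different, so the Riemann–Hurwitz formula gives
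$$2g(\tilde C_j)-2\ge-2d'_j+\sum_i\Big(d'_j-\frac{d'_j}{n_i}\Big)=\theta d'_j.$$
By Lemma 1.2(i),
$$2g-2\ge\sum_j\big(2g(\tilde C_j)-2\big)\ge\theta\sum_jd'_j.$$
This proves the first inequality. The second follows from Lemma 1.2(ii). ∎

## 2. The case of two multiple fibers.

Write $E$ in the form $y^2=x^3+a(t)x+b(t)$, with $a,b\in\mathbb C[t]$, and let $\Delta=-16(4a^3+27b^2)$.

**Theorem 2.1.** *Let $S$ have exactly two multiple fibers, of coprime multiplicities $p,q\ge2$, over $t=0$ and $t=\epsilon$. Suppose that there is a non-archimedean absolute value on $\mathbb C$ such that:*

(i) *the coefficients of $a$ and $b$ have absolute value at most $1$;*

(ii) $|\Delta(0)|=|pq|=1$;

(iii) $|\epsilon|<1$.

*Then every multisection of $S$ has genus $g\ge(p-1)(q-1)/2$. If the residue characteristic is zero, a multisection of degree $d$ satisfies*
$$2g-2\ge\Big(1-\frac1p-\frac1q-\frac1{pq}\Big)d.$$

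*Proof.* Let $\xi'$ be the sum of the primary components of $\xi$ at the primes dividing $pq$. It is a multiple of $\xi$ with the same local classes, and its order $n$ satisfies $|n|=1$. Lift $\xi'$ to $c\in H^1(K,E[n])$. By (a) and (b), the residues of $c$ at $0$ and $\epsilon$ have orders $p$ and $q$. Its residue is zero at every other point of the affine line where $\Delta\ne0$.

Put $u=t/\epsilon$. Let $A=k\langle u\rangle\subset\mathcal K$ be the Tate algebra of the disc $|u|\le1$, and let $A^\circ$ be its subring of elements of norm at most $1$. By (i), we have $a\equiv a(0)$ and $b\equiv b(0)$ modulo $\epsilon A^\circ$. By (ii) and (iii), $\Delta$ is a unit of $A^\circ$. Thus $E$ extends to an elliptic curve over $A^\circ$ which is constant modulo $\epsilon$. Its $n$-torsion is finite étale over the $\epsilon$-adically complete ring $A^\circ$, and is therefore the constant group $E_0[n]$.

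By Kummer theory, the restriction of $c$ to the fraction field of $A$ lies in $\operatorname{Frac}(A)^*\otimes E_0[n]$. By the Weierstrass preparation theorem, every element of $\operatorname{Frac}(A)^*$ is a finite product
$$\lambda\,(1+f)\prod_{|s|\le1}(u-s)^{e_s},\qquad\lambda\in k^*,\quad f\in A,\quad|f|<1.$$
Both $\lambda$ and $1+f$ are $n$th powers in $A$. So the restriction of $c$ is $\sum_s(u-s)\otimes r_s$, where $r_s$ is the residue of $c$ at $u=s$. Since $\Delta$ has no zeros in the disc, only $s=0$ and $s=1$ contribute. Therefore
$$\tilde c=u\otimes r_0+(u-1)\otimes r_1,$$
with $r_0$ of order $p$ and $r_1$ of order $q$.

The residue of $\tilde c$ at infinity is $-r_0-r_1$, which has order $pq$. Thus $c$ has constant reduction of type $(p,q,pq)$. For this type,
$$\theta=1-\frac1p-\frac1q-\frac1{pq},\qquad pq\,\theta=(p-1)(q-1)-2\ge0,$$
and Proposition 1.3 applies. ∎

**Corollary 2.2.** *Let $\chi\ge1$, let $p,q\ge2$ be coprime, and let $\ell$ be a prime not dividing $2pq$. Let $S$ be any elliptic surface with Jacobian*
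$$y^2=x^3+x+t^{6\chi}$$
*whose multiple fibers lie over $0$ and $\ell$ and have multiplicities $p$ and $q$. Then $S$ is simply connected and is defined over $\overline{\mathbb Q}$. Every multisection has genus at least $(p-1)(q-1)/2$, and $S$ contains exactly $12\chi$ rational curves.*

*Proof.* Such surfaces exist by (c). They are simply connected because $\chi>0$ and $\gcd(p,q)=1$ ([11], Chapter II). The discriminant $-16(4+27t^{12\chi})$ has simple roots and the fiber at infinity is smooth, so $S$ is nodal. We have $\Delta(0)=-64$. Apply Theorem 2.1 to any extension to $\mathbb C$ of the $\ell$-adic absolute value. ∎

**Corollary 2.3.** *Let $S$ have exactly two multiple fibers, as in Theorem 2.1. Suppose that $\Delta(0)\ne0$ and that $\epsilon$ is transcendental over the field $F$ generated by the coefficients of $a$ and $b$. Then both inequalities of Theorem 2.1 hold. In particular they hold on a very general Dolgachev surface.*

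*Proof.* Take the $\epsilon$-adic absolute value on $F(\epsilon)$, which is trivial on $F$, and extend it to $\mathbb C$. ∎

## 3. Surfaces over number fields in every deformation class.

Let $S$ be a minimal surface of Kodaira dimension one with $b_1=0$. It is an elliptic surface over $\mathbb P^1$ with $\chi=1+p_g\ge1$. By the canonical bundle formula, its multiplicities $m_1,\dots,m_s\ge2$ satisfy
$$\chi-2+\sum_{j=1}^s\Big(1-\frac1{m_j}\Big)>0.\tag{$*$}$$
The deformation class of $S$ is determined by $\chi$ and the $m_j$ ([11], Chapter I, Theorem 7.6). Here is the main result.

**Theorem 3.1.** *Let $\chi\ge1$ and $m_1,\dots,m_s\ge2$ satisfy $(*)$. Then there is a nodal elliptic surface over $\overline{\mathbb Q}$ with these invariants which has no rational multisection. If $\chi\ge2$ and $g_0$ is any integer, the surface can be chosen so that all of its multisections have genus greater than $g_0$.*

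We shall deduce the theorem from the following construction.

**Proposition 3.2.** *Let $r_1,\dots,r_{\chi+s}$ be nonzero elements of $(\mathbb Z/n)^2$ with sum zero. Let $n_i$ be the order of $r_i$, and suppose that $n_{\chi+j}=m_j$ for $1\le j\le s$. Then there is a nodal elliptic surface over $\overline{\mathbb Q}$ with invariants $\chi,m_1,\dots,m_s$ whose class $\xi$ lifts to a class with constant reduction of type $(n_1,\dots,n_{\chi+s})$.*

*Proof.* Choose distinct integers $t_1,\dots,t_{\chi+s}$, and put $h(t)=\prod_{i\le\chi}(t-t_i)$. Consider the family
$$E_\epsilon\colon\quad y^2=x^3+\epsilon^4x+h(t)^6.$$
For $\epsilon\ne0$ this is the pullback, by $z=h(t)/\epsilon$, of the nodal rational elliptic surface $R\colon y^2=x^3+x+z^6$. For $\epsilon=0$ it is isomorphic over $\mathbb Q(t)$ to the constant curve $y^2=x^3+1$.

Let $W$ be the open subset of the $(\epsilon,t)$-plane on which $4\epsilon^{12}+27h^{12}\ne0$ and $t\ne t_{\chi+j}$ for all $j$. Let $M$ be the local system of $n$-torsion points on $W$. There is a nonempty Zariski open subset $U$ of the $\epsilon$-line over which $4\epsilon^{12}+27h^{12}$ has $12\chi$ distinct roots, all different from the $t_{\chi+j}$. Over $U$, the variety $W$ is a topological fiber bundle with fibers $W_\epsilon$.

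We first construct a class for one small complex number $\epsilon\in U$. Fix small disjoint closed discs $D_i$ about $t_i$, for $i\le\chi$, on which $h$ is injective. For $\epsilon$ small, $z$ maps each $D_i$ onto a region containing all twelve singular values of $R$. The monodromy group of $R$ is $SL_2(\mathbb Z)$. Hence $M$ has no invariants and no coinvariants over $D_i\cap W_\epsilon$.

Let $\mathcal M$ be the extension of $M$ by direct image across the points under the nodal fibers and across $\infty$. The group $H^2(D_i,\partial D_i;\mathcal M)$ is the group of coinvariants, so it vanishes. Thus the restriction map
$$H^1(D_i,\mathcal M)\longrightarrow H^1(\partial D_i,M)$$
is surjective.

Let $P$ be the complement in $\mathbb P^1$ of the interiors of the $D_i$ and of the points $t_{\chi+j}$. The function $z$ maps $P$ into a small disc about $\infty$, over which $R$ is smooth. So $\mathcal M|P$ is the constant sheaf $(\mathbb Z/n)^2$. Since $\sum r_i=0$, there is a class in $H^1(P,\mathcal M)$ whose value on a loop about $t_i$ is $r_i$ for every $i$. By the Mayer–Vietoris sequence, this class extends over all the $D_i$. We obtain a class in $H^1(W_\epsilon,M)$ which is trivial near each nodal fiber and near $\infty$, and whose residue at $t_{\chi+j}$ has order $m_j$.

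Next we let $\epsilon$ vary. The finite groups $H^1(W_\epsilon,M)$ form a local system on $U$. Our class therefore extends to a section over a connected finite étale cover $T^\circ\to U$. As $H^0(W_\epsilon,M)=0$, the Leray spectral sequence shows that this section comes from an $M$-torsor $Z$ over $W\times_{\mathbb A^1}T^\circ$. For each $\tau\in T^\circ$ the restriction $Z_\tau$ has the local behavior just described, since that behavior is locally constant in $\tau$. The torsor $Z$ is a finite étale cover, so it is algebraic and is defined over $\overline{\mathbb Q}$.

The point of $T^\circ$ at which we began lies in a punctured disc covering a small punctured disc about $\epsilon=0$. Fill in the puncture to get a smooth curve $T=T^\circ\cup\{o\}$. Inertia along the divisor $\tau=o$ acts trivially on $M$, so it acts on $Z$ by a translation of order dividing $n$. After replacing $T$ by a cover ramified to order $n$ at $o$, we may assume that this action is trivial. By purity, $Z$ then extends to an $M$-torsor over $W\times_{\mathbb A^1}T$. The loops about the $t_i$ in $P$ stay in $W$ as $\tau$ tends to $o$, so $Z_o$ has monodromy $r_i$ about $t_i$. In other words, $Z_o$ is the Kummer torsor
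$$\sum_i(t-t_i)\otimes r_i.$$

Finally we pass to mixed characteristic. There are a number field $F$ and an integer $B$, divisible by $6n$ and by all the differences $t_i-t_j$ with $i\ne j$, such that the following data have models over $\mathcal O_F[1/B]$: the smooth curve $T$ with its point $o$ and its map to the $\epsilon$-line, the torsor $Z$, and the isomorphism of $Z_o$ with the Kummer torsor.

Fix an extension to $\mathbb C$ of the $\ell$-adic absolute value, for a prime $\ell\nmid B$. Infinitely many points of $T(\overline{\mathbb Q})$ have the same reduction as $o$. Choose such a point $\tau\ne o$, and use the Gauss norm in the coordinate $u=t$. Then $(\tau,t)$ is a point of the model of $W\times_{\mathbb A^1}T$ with values in the valuation ring of $\mathcal K$, and it has the same reduction as $(o,t)$. Hence the class of $Z_\tau$ has constant reduction $\sum_i(t-t_i)\otimes r_i$, which is of type $(n_1,\dots,n_{\chi+s})$.

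Let $S$ be the elliptic surface defined by the image of $Z_\tau$ in $H^1(K,E_{\epsilon(\tau)})$. It is defined over $\overline{\mathbb Q}$. By (a) and (b), it is nodal and has the required invariants. ∎

*Proof of Theorem 3.1.* Suppose first that $\chi\ge2$. By $(*)$ we have $\chi+s\ge3$. Choose a prime $m\ge5$ which divides none of the $m_j$, and put $n=m\prod_jm_j$. Choose $r_{\chi+j}$ of order $m_j$. Since $\chi\ge 2$, we can choose $r_1,\dots,r_\chi$ with nonzero $m$-primary components so that the sum of all the $r_i$ is zero. At least two of the $n_i$ are divisible by $m$, and there is at least one more index. Hence $\theta\ge\frac12-\frac2m>0$. By Propositions 3.2 and 1.3 we obtain a surface whose multisections all satisfy
$$2g-2\ge m\Big(\frac12-\frac2m\Big),$$
that is, $g\ge m/4$. We may take $m$ as large as we like.

Now let $\chi=1$. By $(*)$, either $s\ge3$, or $s=2$ and $(m_1,m_2)\ne(2,2)$. Put $n=\prod_jm_j$. Choose $r_2$, of order $m_1$, in the first factor of $(\mathbb Z/n)^2$. Choose $r_3,\dots,r_{s+1}$, of orders $m_2,\dots,m_s$, in the second factor. Then $r_1=-\sum_{i\ge2}r_i$ is nonzero.

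If $s\ge3$, there are at least four $n_i$, so $\theta\ge0$. If $s=2$, then
$$\theta=1-\frac1{m_1}-\frac1{m_2}-\frac1{\operatorname{lcm}(m_1,m_2)}.$$
This is zero for the pairs $\{2,3\}$, $\{2,4\}$, $\{3,3\}$ and positive for the other allowed pairs. In every case Propositions 3.2 and 1.3 give a surface whose multisections have $g\ge1$. ∎

**Corollary 3.3.** *Every smooth projective surface of Kodaira dimension one with $b_1=0$ is deformation equivalent to a surface over $\overline{\mathbb Q}$ which contains only finitely many rational curves. In the minimal case their number can be taken to be $12\chi$.*

*Proof.* The rational curves on a surface given by Theorem 3.1 are its nodal fibers. In the nonminimal case, blow up the appropriate number of algebraic points. ∎

For K3 and Enriques surfaces the same construction produces only types with $\theta<0$, as it must by [6].

## 4. Classification of the slopes of rigid bundles.

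A vector bundle $V$ on $S$ is *rigid* if $\operatorname{Ext}^1(V,V)=0$. It is *exceptional* if in addition $\operatorname{Hom}(V,V)=\mathbb C$ and $\operatorname{Ext}^2(V,V)=0$. The *fiber slopes* of $V$ are the slopes of the Harder–Narasimhan quotients of its restriction $V_\eta$ to the generic fiber.

**Theorem 4.1.** *Let $S$ be a nodal surface with $\chi=1$ satisfying the hypotheses of Theorem 2.1, for instance a very general Dolgachev surface of type $(p,q)$. Let $r>0$ and $d$ be coprime integers. The following are equivalent:*

(i) *$d/r$ is a fiber slope of a rigid bundle on $S$;*

(ii) *$p$ divides $d$, or $q$ divides $d$;*

(iii) *there is an exceptional bundle $V$ on $S$, of rank $rpq/\gcd(d,pq)$, such that $V_\eta$ is stable over $K$ of slope $d/r$.*

The link with rational curves is the following lemma, which holds on any elliptic surface.

**Lemma 4.2.** *If $d/r$, in lowest terms, is a fiber slope of a rigid bundle $V$, then $J^d(S)$ has a rational multisection.*

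*Proof.* Let $\mathcal A=\pi_*\mathcal End\,V$. By the Leray spectral sequence, $H^1(\mathbb P^1,\mathcal A)$ is a subspace of $H^1(S,\mathcal End\,V)=0$. The generic stalk of $\mathcal A$ is the finite dimensional $K$-algebra $\Lambda=\operatorname{End}(V_\eta)$.

By the Krull–Schmidt theorem, $(\Lambda/\operatorname{rad}\Lambda)\otimes\bar K$ is a product of matrix algebras, one for each isomorphism class of indecomposable summands of $V_\eta\otimes\bar K$. By Atiyah [1], each summand is an iterated extension of a single stable bundle. For at least one summand, this stable bundle has rank $r$ and degree $d$. The Galois orbit of that summand corresponds to a simple quotient $\Lambda'$ of $\Lambda$, whose center $L$ is the fixed field of the stabilizer of its isomorphism class. The determinant of the stable bundle is then an $L$-point of $\operatorname{Pic}^d$.

Let $\rho\colon\Gamma\to\mathbb P^1$ be the smooth projective curve with function field $L$. Local sections of $\mathcal A$ are integral over $\mathcal O_{\mathbb P^1}$, and hence so are their reduced traces from $\Lambda'$ to $L$. The reduced trace thus defines a generically surjective homomorphism $\mathcal A\to\rho_*\mathcal O_\Gamma$. On a curve, such a homomorphism is surjective on $H^1$. Therefore $H^1(\mathcal O_\Gamma)=0$, and the image of $\Gamma$ in $J^d(S)$ is a rational multisection. ∎

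*Proof of Theorem 4.1.* Clearly (iii) implies (i).

By (a), the multiplicities of $J^d(S)$ over $0$ and $\epsilon$ are $p/\gcd(d,p)$ and $q/\gcd(d,q)$. If (ii) fails, both are at least $2$, and Theorem 2.1 applies to $J^d(S)$. So $J^d(S)$ has no rational multisection, and (i) fails by Lemma 4.2.

It remains to show that (ii) implies (iii). Let $\mathcal B$ be the orbifold $\mathbb P^1$ with points of orders $p$ and $q$ at $0$ and $\epsilon$. The map $\pi$ lifts to a map $S\to\mathcal B$ which, étale locally on $\mathcal B$, is a pullback of $J\to\mathbb P^1$. In a chart at a point of order $m$, a generator of the local group acts by rotation of the base together with translation by a section $\sigma$ of order $m$.

Let $\mathcal Y\to\mathcal B$ be the relative moduli space of stable sheaves of rank $r$ and degree $d$ on the fibers. Bridgeland [4] shows that, for $J\to\mathbb P^1$, this moduli space is a smooth elliptic surface and carries a universal sheaf inducing an equivalence of derived categories. The property of being a relative equivalence is preserved by base change and is local on the base. As in [5], the local universal sheaves glue to a twisted sheaf $\mathcal P$ on $\mathcal Y\times_{\mathcal B}S$. We obtain an equivalence
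$$\Phi\colon D^b(\mathcal Y,\alpha)\longrightarrow D^b(S)$$
for some $\alpha\in H^2(\mathcal Y,\mathbb G_m)$.

Over the smooth fibers, the determinant identifies $\mathcal Y$ with $\operatorname{Pic}^d$, on which translation by $\sigma$ acts as translation by $\pm d\sigma$. So the coarse space of $\mathcal Y$ is $Y=J^d(S)$. By (ii), $Y$ has at most one multiple fiber, of multiplicity $e=pq/\gcd(d,pq)$. Thus $-K_Y$ is numerically $f/e$, where $f$ is a fiber, and $Y$ is a rational surface with $K_Y^2=0$. It contains a $(-1)$-curve $\Gamma$, and $\Gamma\cdot f=e$.

Let $\mathcal G\subset\mathcal Y$ be the inverse image of $\Gamma$. It is a Cartier divisor with coarse space $\Gamma$. Its stabilizers are cyclic, and they are trivial away from finitely many points. We have $H^2(\Gamma,\mathbb G_m)=0$, and $H^2(G,\mathbb C^*)=0$ for a cyclic group $G$. The Leray spectral sequence therefore gives $H^2(\mathcal G,\mathbb G_m)=0$. So there is an $\alpha$-twisted line bundle $\mathcal L$ on $\mathcal G$.

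Regard $\mathcal L$ as a twisted sheaf on $\mathcal Y$. Its nonzero local self-Ext sheaves are
$$\mathcal Hom(\mathcal L,\mathcal L)=\mathcal O_{\mathcal G},\qquad\mathcal Ext^1(\mathcal L,\mathcal L)=\mathcal O_{\mathcal G}(\mathcal G).$$
These are the pullbacks of $\mathcal O_\Gamma$ and $\mathcal O_\Gamma(-1)$, and they have the same cohomology as those sheaves. Hence $\operatorname{Ext}^*(\mathcal L,\mathcal L)=\mathbb C$, and $V=\Phi(\mathcal L)$ is an exceptional object.

The sheaf $\mathcal P$ is flat over $\mathcal Y$, with fibers of pure dimension one. So $\mathcal L\otimes\mathcal P$ is a Cohen–Macaulay sheaf of dimension two on $\mathcal G\times_{\mathcal B}S$. Its direct image under the finite map to $S$ is $V$, which is therefore locally free. On the geometric generic fiber, $V$ is the direct sum of the $e$ distinct stable bundles of rank $r$ and degree $d$ parametrized by $\Gamma$. As $\Gamma$ is irreducible, the Galois group permutes them transitively. Thus $V$ has rank $re$, and $V_\eta$ is stable over $K$ of slope $d/r$. ∎

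When $p$ is even, $r=1$ and $d=pq/2$, this construction gives rank two bundles of the kind counted in Theorem 3.9 of [10].
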